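# Stochastic homogenization of a nonlinear pore scale model for ion transport in charged porous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Darcy scale equations for an electrolyte flowing through a random, charged porous medium. The pore scale model is the nonlinear Stokes–Nernst–Planck–Poisson system, with a Debye length comparable to the pore size. The medium is stationary and ergodic, and no mixing is assumed. Mikelić and Piatnitski [1] homogenized the steady equations after linearizing them around equilibrium. We remove the linearization, for forces of any size and any number of species. We also treat global weak solutions of the evolution problem.

The difficulty is that the concentrations oscillate with amplitude of order one, while the dissipation degenerates where ions are depleted. Using the monotonicity of the Poisson–Boltzmann operator, we split the unknowns into a part bounded in $H^1$ and a part that converges strongly in the two-scale sense.

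## 1 Introduction

This paper gives a rigorous upscaling of ion transport through a charged porous medium with random geometry. In the limit, the fluid velocity and the ionic fluxes depend on the driving forces through a symmetric Onsager tensor. This tensor is a nonlinear function of the unknown concentrations.

At the pore scale, the medium consists of charged solid grains surrounded by a solution of $N$ ionic species. The ions diffuse, drift in the electric field and are carried by the fluid, on which they also exert a force. Around each grain they form a double layer. In clays and ion exchange membranes this layer is about as thick as the pores, and this is the regime studied here.

Macroscopic laws for periodic media were obtained by formal expansions in [2, 3, 4]. The published convergence results for this regime that we know of start from the linearization of O'Brien and White [5], which presupposes weak forcing and a state close to one global equilibrium. The linearized steady system was homogenized by Allaire, Mikelić and Piatnitski [6] for periodic media (see [7] for non-ideal solutions), and by Mikelić and Piatnitski [1] for random media. The latter is the work closest to ours. Nonlinear systems are homogenized in [8, 9, 10], under scalings for which the concentrations do not oscillate at leading order. See also [11] for a stochastic-periodic setting.

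Here we keep the full nonlinearity in a random medium. We assume neither small data, nor initial data in local equilibrium, nor the existence of a smooth macroscopic solution. The results cover:

- steady states in two and three dimensions, for any $N$, which is the nonlinear problem behind [1];
- the evolution on any time interval in two dimensions, for any $N$;
- the evolution on any time interval in three dimensions, for binary electrolytes, and for any $N$ if there is no flow.

For the three-dimensional evolution with flow and a general electrolyte, our result is conditional on an integrability hypothesis. Convergence is along subsequences, since we do not prove uniqueness for the limit problem.

The strategy comes from the work of Kumar, Neuss-Radu and Pop [12] on precipitation and dissolution. They extend the diffusing unknown into the grains and prove its strong convergence. Their second unknown has no spatial compactness. They obtain its strong two-scale convergence by subtracting two copies of its equation and using monotonicity, and this identifies the nonlinear term.

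In our problem the second unknown is the double layer potential. A suitable first unknown has to be constructed, because the concentrations and the potential all have gradients of order $1/\varepsilon$. We do this in Lemma 4.3, which is the main new estimate. It divides out of each concentration a Boltzmann factor, whose potential is computed pointwise from the concentrations and truncated between two barriers. By monotonicity, the error caused by the truncation has a favourable sign.

## 2 Setting of the model

Let $d\in\{2,3\}$, let $\Omega\subset\mathbb R^d$ be a smooth bounded domain containing $0$, and let $Q=(0,T)\times\Omega$. Let $(\Xi,\mathbb P)$ be a probability space with $L^2(\Xi)$ separable, carrying a measurable, measure preserving and ergodic action $(T_y)_{y\in\mathbb R^d}$. For a function $H$ on $\Xi$ we write $H_\varepsilon(x)=H(T_{x/\varepsilon}\omega)$. Derivatives on $\Xi$ are taken along the action.

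The pore space is $F(\omega)=\{y:T_y\omega\in F\}$, with $F\subset\Xi$ measurable. All constants in the following assumptions are deterministic.

**(A.1)** The complement of $F(\omega)$ is a union of grains. Each grain is the image of the closed unit ball under a diffeomorphism of $\mathbb R^d$. The derivatives of orders one to four of these maps and of their inverses are uniformly bounded. The distances between grains are bounded below, and every ball of some fixed radius contains a grain.

**(A.2)** The surface charge $\sigma$ is a function on $\Xi$ whose realizations are uniformly bounded in $C^2$, and $\sigma\le-\sigma_0<0$.

**(A.3)** The valences $z_i$ are nonzero integers, at least one of them positive. The diffusivities $D_i$ are positive constants. The body force $f$ and the applied field $E$ belong to $C^1(\overline\Omega)^d$.

Periodic arrays are a special case. Positive surface charges are handled by changing signs.

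Fix a small $\delta_0\in(0,1)$ such that the $\delta_0$-collars of the grains are disjoint and uniformly regular. We obtain $\Omega^\varepsilon$ by removing from $\Omega$ those $\varepsilon$-scaled grains that lie, with their closed collars, in $\Omega$. The union of their boundaries is $\Gamma^\varepsilon$. The outer normal of $\Omega^\varepsilon$ is $\nu$, and $Q^\varepsilon=(0,T)\times\Omega^\varepsilon$.

Throughout, $\varepsilon$ is small and $\|\cdot\|$ is the norm of $L^2(\Omega^\varepsilon)$. The positive constants $C,\kappa$ do not depend on $\varepsilon$. Concentrations, velocities and fluxes are extended by zero into the grains.

### 2.1 The pore scale equations

The unknowns are the concentrations $c_i$, the potential $\phi$, the velocity $v$ and the pressure $\pi$. With $\rho=\sum_i z_ic_i$, they satisfy in $Q^\varepsilon$

$$
\begin{aligned}
&\partial_tc_i+\nabla\cdot J_i=0,\qquad J_i=c_iv-D_i\big(\nabla c_i+z_ic_i(\nabla\phi-E)\big),\\
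&-\varepsilon^2\Delta\phi=\rho,\\
&-\varepsilon^2\Delta v+\nabla\pi=f+\rho(E-\nabla\phi),\qquad \nabla\cdot v=0 .
\end{aligned}\tag{2.1}
$$

The boundary conditions are

$$
J_i\cdot\nu=0,\ \ v=0\ \text{ on }\partial\Omega^\varepsilon,\qquad \varepsilon\partial_\nu\phi=\sigma_\varepsilon\ \text{ on }\Gamma^\varepsilon,\qquad \partial_\nu\phi=0\ \text{ on }\partial\Omega. \tag{2.2}
$$

Initial data $c_I\in L^2(\Omega^\varepsilon)^N$ are *admissible* if they are nonnegative, have positive masses, and satisfy $\sum_i z_i\int c_{I,i}+\varepsilon\int_{\Gamma^\varepsilon}\sigma_\varepsilon=0$.

### 2.2 The variational formulation

Put $s_i=\sqrt{c_i}$ and $g_i=2\nabla s_i+z_is_i\nabla\phi$. The free energy, the dissipation and the supplied power are

$$
\mathcal F=\int_{\Omega^\varepsilon}\sum_i(c_i\log c_i-c_i+1)+\frac{\varepsilon^2}2\|\nabla\phi\|^2,\qquad
\mathcal D=\varepsilon^2\|\nabla v\|^2+\sum_iD_i\|g_i\|^2,
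$$

$$
\mathcal P=\int_{\Omega^\varepsilon}(f+\rho E)\cdot v+\sum_iD_iz_i\int_{\Omega^\varepsilon}s_iE\cdot g_i .
$$

**Definition 2.1.** A weak solution is a triple $(c,\phi,v)$ with

$$s\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad \nabla\phi\in L^2(0,T;H^1),\qquad v\in L^2(0,T;H_0^1),$$

that has the following properties. The Poisson and Stokes problems hold for a.e. $t$. For all $\zeta\in C^1(\overline{Q^\varepsilon})$ with $\zeta(T)=0$,

$$
\int_{Q^\varepsilon}(c_i\partial_t\zeta+J_i\cdot\nabla\zeta)+\int_{\Omega^\varepsilon}c_{I,i}\zeta(0)=0. \tag{2.3}
$$

For a.e. $t$,

$$
\mathcal F(c(t))+\int_0^t\mathcal D\le\mathcal F(c_I)+\int_0^t\mathcal P. \tag{2.4}
$$

A steady solution is a weak solution that does not depend on time.

**Theorem 2.1.** For all admissible data $c_I$ there is a weak solution, and there is a steady solution with the same masses.

The proof is given in Section 7.

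## 3 The macroscopic model and the main result

Local equilibria are labelled by the closed convex set

$$\mathcal K=\Big\{n\in[0,\infty)^N:\ \sum_iz_in_i=1\Big\}.$$

The normalization fixes the additive constant in the potential. Set $R(n,r)=\sum_iz_in_ie^{-z_ir}$. Since $\sum_i z_i^2n_i\ge1$ on $\mathcal K$, we have

$$
\partial_rR(n,r)\le-\kappa\qquad\text{for } n\in\mathcal K \text{ and } r \text{ in a bounded interval}. \tag{3.1}
$$

The first cell problem is the Poisson–Boltzmann equation

$$
-\Delta\Phi=R(n,\Phi)\ \text{ in }F(\omega),\qquad\partial_\nu\Phi=\sigma\ \text{ on }\partial F(\omega). \tag{3.2}
$$

**Lemma 3.1.** For $n\in\mathcal K$, problem (3.2) has exactly one bounded solution. It is stationary, and we write it as $\Phi(n,T_y\omega)$. It satisfies $|\Phi(n)|\le C$ and $|\Phi(n)-\Phi(n')|\le C|n-n'|$. If

$$B_i(n)=1_F\,n_ie^{-z_i\Phi(n)},\qquad U_i(n)=\mathbb E\,B_i(n),$$

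then $U$ is a homeomorphism of $\mathcal K$ onto its image.

This is proved in Section 4. We set $\Phi=0$ outside $F$. For $n\notin\mathcal K$, we define $\Phi(n)$ by first projecting $n$ onto $\mathcal K$.

Let $\mathcal V$ be the space of divergence free fields in $H^1(\Xi)^d$ that vanish outside $F$. Let $\mathcal H$ be the closure of $\{1_F\nabla\theta:\theta\in H^1(\Xi)\}$ in $L^2(\Xi)^d$. Given $X_0,\dots,X_N\in\mathbb R^d$, the second cell problem is to find $V\in\mathcal V$ and $\Theta_i\in\mathcal H$ such that

$$
\begin{aligned}
\mathbb E[\nabla V:\nabla W]&=\mathbb E\Big[\Big(X_0+\sum_iB_i(n)(X_i+\Theta_i)\Big)\cdot W\Big]&&\text{for all } W\in\mathcal V,\\
0&=\mathbb E\big[B_i(n)\big(V+D_i(X_i+\Theta_i)\big)\cdot\Theta\big]&&\text{for all }\Theta\in\mathcal H .
\end{aligned}\tag{3.3}
$$

Species with $n_i=0$ are omitted. For fixed $n$, this is the type of cell problem found in [1, 6]. Testing with $(V,\Theta_i)$ and adding cancels the coupling terms, so the Lax–Milgram lemma gives a unique solution. We define the tensor $\mathbb M(n)$ by

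$$
\mathbb M(n)X=(q,j_1,\dots,j_N),\qquad q=\mathbb EV,\qquad j_i=\mathbb E\big[B_i(n)\big(V+D_i(X_i+\Theta_i)\big)\big].
$$

It is symmetric, because (3.3) gives

$$
X'\cdot\mathbb M(n)X=\mathbb E\Big[\nabla V':\nabla V+\sum_iD_iB_i(n)(X_i'+\Theta_i')\cdot(X_i+\Theta_i)\Big]. \tag{3.4}
$$

It is positive definite when all $n_i>0$ (see Section 4.1).

The macroscopic unknowns are $n(t,x)\in\mathcal K$, a potential $\psi$ and a pressure $p$. They solve

$$
\begin{aligned}
&\partial_tU_i(n)+\nabla\cdot j_i=0,\qquad\nabla\cdot q=0,\qquad(q,j)=\mathbb M(n)X,\\
&X_0=f-\nabla p,\qquad X_i=z_i(E-\nabla\psi)-\nabla\log n_i ,
\end{aligned}\tag{3.5}
$$

with $q\cdot\nu=j_i\cdot\nu=0$ on $\partial\Omega$. Here $\nabla\log n_i$ means $2\nabla\sqrt{n_i}/\sqrt{n_i}$, and it is needed only where $n_i>0$.

**Definition 3.1.** A weak solution of (3.5) with initial value $u_I$ is a triple $(n,\psi,p)$ with $n\in\mathcal K$ a.e.,

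$$\sqrt{n_i},\ \psi\in L^2(0,T;H^1(\Omega)),\quad p\in L^{6/5}(0,T;W^{1,6/5}(\Omega)),\quad q\in L^2(Q),\quad j_i\in L^1(Q),$$

such that, for all $\zeta\in C^1(\overline Q)$ with $\zeta(T)=0$,

$$
\int_Qq\cdot\nabla\zeta=0,\qquad\int_Q\big(U_i(n)\partial_t\zeta+j_i\cdot\nabla\zeta\big)+\int_\Omega u_{I,i}\zeta(0)=0 .
$$

We consider sequences of weak solutions $(c^\varepsilon,\phi^\varepsilon,v^\varepsilon)$, with $\varepsilon\to0$, of two kinds:

- **(S)** steady solutions with bounded masses;
- **(E)** solutions with $\mathcal F(c_I^\varepsilon)\le C$ and $c_I^\varepsilon\rightharpoonup u_I$ in $L^1(\Omega)$.

**Theorem 3.1.** Assume (A.1)–(A.3). For almost every $\omega$ the following holds. Take any sequence of kind (S) or (E). In case (E) with $d=3$, assume also that $|c^\varepsilon|^2$ is equi-integrable on $Q$. Then there is a weak solution of (3.5) such that, along a subsequence,

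$$
\int_Q\big|c_i^\varepsilon-B_i\big(n(t,x),T_{x/\varepsilon}\omega\big)\big|\to0,\qquad v^\varepsilon\rightharpoonup q\ \text{ in }L^2(Q),\qquad J_i^\varepsilon\rightharpoonup j_i\ \text{ in }L^1(Q).
$$

In case (S) the limit is steady, with $u_I=U(n)$.

For the model without flow, in which the Stokes equations are dropped and $v=V=0$, the result holds without the equi-integrability assumption.

Lemmas 6.1 and 6.2 describe how $\psi$ and $p$ arise from the microscopic potential and pressure. The next result removes the extra assumption for binary electrolytes.

**Theorem 3.2.** Let $N=2$ and $z_1>0>z_2$. If $\mathcal F(c_I^\varepsilon)+\|c_I^\varepsilon\|\le C$, then the weak solutions constructed for Theorem 2.1 are bounded in $L^{10/3}(Q)$. Hence Theorem 3.1 applies to them also for $d=3$.

For example, one may start from an equilibrium and add any $a^\varepsilon\ge0$ that is bounded in $L^2$ and satisfies $\sum_i z_ia_i^\varepsilon=0$. The added salt may oscillate arbitrarily.

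## 4 Uniform estimates for the microscopic solutions

### 4.1 Extension results and barriers

We first collect standard consequences of (A.1). In each collar, subtract the mean, reflect into the grain, cut off, and add the mean back, as in [12, 13]. This defines a positivity preserving extension $w\mapsto\tilde w$ with

$$\|\tilde w\|_{L^r(\Omega)}\le C\|w\|_{L^r(\Omega^\varepsilon)},\qquad\|\nabla\tilde w\|_{L^r(\Omega)}\le C\|\nabla w\|_{L^r(\Omega^\varepsilon)}\qquad(1\le r<\infty).$$

The Sobolev, Gagliardo–Nirenberg and Poincaré–Wirtinger inequalities therefore hold on $\Omega^\varepsilon$ with uniform constants. Extending $\xi\cdot x+\varepsilon\theta_\varepsilon$ and using lower semicontinuity gives (cf. [14])

$$
\mathbb E\big[1_F|\xi+\Theta|^2\big]\ge\kappa|\xi|^2\qquad(\xi\in\mathbb R^d,\ \Theta\in\mathcal H). \tag{4.1}
$$

Let $\ell\le1$ be a smooth truncation of $\operatorname{dist}(x,\Gamma^\varepsilon)/\varepsilon$ that is a positive constant outside the collars. Thus $\varepsilon|\nabla\ell|+\varepsilon^2|\Delta\ell|\le C$, and $\varepsilon\partial_\nu\ell=-1$ on $\Gamma^\varepsilon$. Every point of $\Omega$ lies within $C\varepsilon$ of $\Gamma^\varepsilon$. For $w\in H^1(\Omega^\varepsilon)$ and $v\in H_0^1(\Omega^\varepsilon)$, the trace, Friedrichs and Hardy inequalities read

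$$
\begin{gathered}
\varepsilon\|w\|^2_{L^2(\Gamma^\varepsilon)}\le C\|w\|(\|w\|+\varepsilon\|\nabla w\|),\qquad
\|w\|^2\le C\big(\varepsilon^2\|\nabla w\|^2+\varepsilon\|w\|^2_{L^2(\Gamma^\varepsilon)}\big),\\
\|v\|\le\|v/\ell\|\le C\varepsilon\|\nabla v\| .
\end{gathered}\tag{4.2}
$$

We also use Tartar's restriction operator $\mathcal R$ [15]; for Stokes flow in random media see [16]. It sets a field equal to zero in the grains and corrects it by a Stokes problem in each collar. It leaves fields vanishing in the grains unchanged, and maps divergence free fields to divergence free fields. Its scaled version maps $W_0^{1,r}(\Omega)^d$ to $W_0^{1,r}(\Omega^\varepsilon)^d$, with

$$
\|\mathcal R^\varepsilon w\|_{L^r}+\varepsilon\|\nabla\mathcal R^\varepsilon w\|_{L^r}\le C\big(\|w\|_{L^r}+\varepsilon\|\nabla w\|_{L^r}\big)\qquad(1<r<\infty). \tag{4.3}
$$

The unscaled operator commutes with translations, so it projects the divergence free fields of $H^1(\Xi)^d$ boundedly onto $\mathcal V$. Among those fields, the ones that are bounded together with all their derivatives are dense. Applying $\mathcal R$ to them gives a countable dense set $\mathcal V_0\subset\mathcal V$ of fields that are bounded together with their gradients.

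For $\xi\in\mathbb R^d$, the field $\mathcal R\xi-\xi$ is a sum of compactly supported divergence free fields, so $\mathbb E\mathcal R\xi=\xi$. Suppose all $n_i>0$ and $X\cdot\mathbb M(n)X=0$. Then (3.4) and (4.1) give $V=0$ and $X_i=\Theta_i=0$ for $i\ge1$. Taking $W=\mathcal RX_0$ in (3.3) gives $X_0=0$. Hence $\mathbb M(n)$ is positive definite.

**Lemma 4.1.** There are $\Lambda>0$, independent of $\varepsilon$, and $b^\pm\in C^2(\overline{\Omega^\varepsilon})$ with $\partial_\nu b^\pm=0$ on $\partial\Omega$, such that

$$
\begin{aligned}
\Lambda&\le b^+\le C,&-\varepsilon^2\Delta b^+&\ge2e^{-\Lambda},&\varepsilon\partial_\nu b^+&\ge\sigma_\varepsilon\ \text{ on }\Gamma^\varepsilon,\\
-C&\le b^-\le-\Lambda,&-\varepsilon^2\Delta b^-&\le e^\Lambda-1,&\varepsilon\partial_\nu b^-&\le\sigma_\varepsilon\ \text{ on }\Gamma^\varepsilon .
\end{aligned}
$$

*Proof.* We work in the variable $y=x/\varepsilon$. Let $b\ge0$ solve $-\Delta b=1$, with $\partial_\nu b+b=0$ on the grains and $\partial_\nu b=0$ on the outer boundary. Test with $bw$, where $w=e^{-\gamma|y-y_0|}$. This gives

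$$\int w|\nabla b|^2+\int_{\Gamma^\varepsilon/\varepsilon}wb^2\le\int wb+\gamma\int wb|\nabla b| .$$

Apply the Friedrichs inequality to $b\sqrt w$. For a small fixed $\gamma$ we obtain $\int wb^2\le C$, uniformly in $y_0$. Local boundedness for elliptic equations then gives $b\le C_0$. For large $\Lambda$, the functions

$$b^+=\Lambda+\sigma_0b/C_0,\qquad b^-=-\Lambda-\|\sigma\|_\infty(1-\ell)$$

have the required properties. ∎

Since $|z_i|\ge1$, a term by term comparison shows, for all $a\in[0,\infty)^N$, that

$$
R(a,b^+)\le e^{-\Lambda}\sum_iz_ia_i,\qquad R(a,b^-)\ge e^{\Lambda}\sum_iz_ia_i. \tag{4.4}
$$

*Proof of Lemma 3.1.* Let $n\in\mathcal K$ and consider

$$
-\varepsilon^2\Delta\Phi=R(n,\Phi)\ \text{ in }\Omega^\varepsilon, \tag{4.5}
$$

with the boundary conditions imposed on $\phi$ in (2.2). By (4.4), $b^-$ is a subsolution and $b^+$ a supersolution. So (4.5) has a unique solution, and it lies between them. By (3.1) and the maximum principle, this solution is Lipschitz in $n$ in the supremum norm, uniformly in $\varepsilon$. Letting $\varepsilon\to0$ in the variable $y$ gives a solution of (3.2) with the same bounds.

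The difference $w$ of two bounded solutions of (3.2) satisfies $-\Delta w+aw=0$ and $\partial_\nu w=0$, with $a\ge\kappa$. Testing with $we^{-\gamma|y|}$ for small $\gamma$ gives $w=0$. Thus the whole approximating family converges, and its limit is measurable and stationary.

The map $U$ is continuous, and it is proper because $U_i(n)\ge\kappa n_i$. It remains to show that it is injective. Let $U(n)=U(n')$, so that $n$ and $n'$ have the same zero components, and put $w=\Phi(n)-\Phi(n')$. Test the difference of the two equations with $w$ times a cutoff on a large ball, and apply the ergodic theorem. Using $\mathbb EB_i(n)=\mathbb EB_i(n')$, we get

$$
\mathbb E[1_F|\nabla w|^2]=\sum_iz_i\mathbb E\big[(B_i(n)-B_i(n'))w\big]=-\sum_{n_i>0}\mathbb E\Big[1_F(B_i(n)-B_i(n'))\log\frac{B_i(n)}{B_i(n')}\Big].
$$

Hence $B(n)=B(n')$, that is, $n_i=n_i'e^{z_iw}$. The function $r\mapsto\sum_i z_in_i'e^{z_ir}$ is strictly increasing, and it equals $1$ at both $r=0$ and $r=w$. So $w=0$ and $n=n'$. ∎

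### 4.2 Energy estimates and the slow variables

In the rest of this section we omit the superscript $\varepsilon$ on the unknowns.

**Lemma 4.2.** In cases (S) and (E),

$$\operatorname*{ess\,sup}_t\|s\|^2+\int_0^T\big(\|v\|^2+\varepsilon^2\|\nabla v\|^2+\|g\|^2\big)\le C .$$

In case (E), also $\mathcal F(c(t))\le C$ for a.e. $t$.

*Proof.* The masses are conserved and bounded. We expand $|g_i|^2$, as is usual for quasineutral limits [17], and test the Poisson equation with $\rho$. This is allowed because $\rho\in W^{1,3/2}$ and $\nabla\phi\in L^6$ for a.e. $t$. We find

$$
\varepsilon^2\|g\|^2=4\varepsilon^2\|\nabla s\|^2+\varepsilon^2\sum_iz_i^2\|s_i\nabla\phi\|^2+2\|\rho\|^2+2\varepsilon\int_{\Gamma^\varepsilon}\sigma_\varepsilon\rho .
$$

The trace inequality in (4.2) then gives

$$
\varepsilon^2\|\nabla s\|^2+\|\rho\|^2\le C(1+\varepsilon^2\|g\|^2). \tag{4.6}
$$

For small $\varepsilon$ it follows that

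$$\mathcal P\le C(1+\varepsilon\|g\|)\,\varepsilon\|\nabla v\|+C\|g\|\le\tfrac12\mathcal D+C .$$

Now use (2.4). In case (S) the two free energy terms cancel. ∎

At each point, consider the function $A(r)=\sum_iz_ic_ie^{z_ir}$, which is strictly increasing unless $c=0$. Define

$$
\tau=\begin{cases}b^+&\text{if }A(b^+)\le1,\\ b^-&\text{if }A(b^-)\ge1,\\ \text{the root of }A(r)=1\text{ in }(b^-,b^+)&\text{otherwise,}\end{cases}
$$

and put

$$
m_i=s_ie^{z_i\tau/2},\qquad\Psi=\phi-\tau,\qquad h=\sum_iz_im_i^2-1 .
$$

We write $m^2=(m_1^2,\dots,m_N^2)$. Then $c_i=m_i^2e^{-z_i\tau}$ and $\rho=R(m^2,\tau)$. Since $|\tau|\le C$, the functions $m_i$ and $s_i$ are comparable.

At a root of $A=1$ we have $A'=\sum_i z_i^2m_i^2\ge1$. By the implicit function theorem, $\tau$ is a Lipschitz function of $(s,b^-,b^+)$, with $|\partial_s\tau|\le C/(1+|s|)$. Hence $\tau$, $m$ and $\Psi$ belong to $H^1(\Omega^\varepsilon)$ for a.e. $t$.

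**Lemma 4.3.** For a.e. $t$,

$$
\int_{\Omega^\varepsilon}\Big(|\nabla m|^2+|m|^2|\nabla\Psi|^2+\frac{|h|}{\varepsilon^2}\Big)\le C\|g\|^2 .
$$

*Proof.* The definitions give

$$
e^{z_i\tau/2}g_i=2\nabla m_i+z_im_i\nabla\Psi. \tag{4.7}
$$

Squaring and summing,

$$
\sum_ie^{z_i\tau}|g_i|^2=4|\nabla m|^2+\sum_iz_i^2m_i^2|\nabla\Psi|^2+2\nabla h\cdot\nabla\Psi. \tag{4.8}
$$

Write $h=h_+-h_-$, with $h_\pm\ge0$ in $W^{1,3/2}(\Omega^\varepsilon)$.

On $\{h>0\}$ we have $\tau=b^-$, and $\rho\ge e^\Lambda$ by (4.4). Testing the equation for $\phi-b^-$ with $h_+$ gives

$$
\varepsilon^2\int\nabla h_+\cdot\nabla\Psi=\int(\rho+\varepsilon^2\Delta b^-)h_++\varepsilon\int_{\Gamma^\varepsilon}(\sigma_\varepsilon-\varepsilon\partial_\nu b^-)h_+\ge\int h_+ .
$$

On $\{h<0\}$ we have $\tau=b^+$ and $\rho\le e^{-\Lambda}$. In the same way,

$$
-\varepsilon^2\int\nabla h_-\cdot\nabla\Psi=-\int(\rho+\varepsilon^2\Delta b^+)h_-+\varepsilon\int_{\Gamma^\varepsilon}(\varepsilon\partial_\nu b^+-\sigma_\varepsilon)h_-\ge e^{-\Lambda}\int h_- .
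$$

Thus $\varepsilon^2\int\nabla h\cdot\nabla\Psi\ge e^{-\Lambda}\int|h|$. Integrating (4.8) proves the lemma. ∎

From now on $m$ also denotes its extension to $\Omega$.

**Lemma 4.4.** The functions $m$ are bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$. Further, $c$ is bounded in $L^{5/3}(Q)$, and

$$Z_i:=z_ic_iE-s_ig_i$$

is bounded in $L^{5/4}(Q)$. Under the hypotheses of Theorem 3.1, the fluxes $J_i=c_iv+D_iZ_i$ are equi-integrable.

*Proof.* The bound on $m$ follows from Lemmas 4.2 and 4.3. By interpolation, $m$ and $s$ are bounded in $L^{10/3}$, which gives the bounds on $c$ and $Z_i$. This settles the model without flow.

With flow, it is enough that $|c|^2$ be equi-integrable, since $v$ is bounded in $L^2$. In case (S), $m$ is bounded in $L^6$. In case (E) with $d=2$, the free energy bound gives $\|(|m|-K)_+\|^2\le C/\log K$ for large $K$, uniformly in time. Ladyzhenskaya's inequality then yields

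$$\int_{Q^\varepsilon}(|m|-K)_+^4\le C/\log K.$$

In the remaining case equi-integrability is assumed. ∎

## 5 Compactness of the microscopic solutions

We use two-scale convergence for a fixed realization, due to Zhikov and Piatnitski [18]. Choose a countable set $\mathcal S$, dense in $H^1(\Xi)$, of functions that are bounded together with all their derivatives. Let $\mathcal A$ be the algebra, closed in the supremum norm, generated by:

- the constants, $1_F$ and all $\Phi(n)$;
- the elements of $\mathcal S$ and their derivatives;
- the components of the elements of $\mathcal V_0$ and of their gradients.

By Lemma 3.1, $\mathcal A$ is separable. So for almost every $\omega$, the ergodic theorem gives $H_\varepsilon\rightharpoonup\mathbb EH$ weakly-$*$ for all $H\in\mathcal A$. We fix such an $\omega$. Note that $\Omega^\varepsilon$ and $\Omega\cap\varepsilon F(\omega)$ differ only within distance $C\varepsilon$ of $\partial\Omega$.

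**Definition 5.1.** A sequence $w^\varepsilon$ converges two-scale to $w\in L^1(Q\times\Xi)$ if

$$\int_Qw^\varepsilon\zeta H_\varepsilon\to\int_Q\zeta\,\mathbb E[wH]\qquad\text{for all }\zeta\in L^\infty(Q),\ H\in\mathcal A .$$

We recall three facts from [18], in which time is a parameter. They hold along subsequences.

1. A bounded sequence in $L^2(Q)$ has a two-scale limit in $L^2(Q\times\Xi)$, and the norm is lower semicontinuous.
2. If $w^\varepsilon\rightharpoonup w$ in $L^2(0,T;H^1(\Omega))$, then $1_{\Omega^\varepsilon}\nabla w^\varepsilon$ converges two-scale to $1_F\nabla w+w_1$, with $w_1\in L^2(Q;\mathcal H)$.
3. If $w^\varepsilon$ and $\varepsilon\nabla w^\varepsilon$ are bounded in $L^2(Q)$, their two-scale limits are a function in $L^2(Q;H^1(\Xi))$ and its gradient on $\Xi$.

We also need a product rule.

4. Let $w^\varepsilon$ be bounded in $L^2(Q)$, with two-scale limit $w$. Let $n:Q\to\mathbb R^N$ be measurable and $H:\mathbb R^N\to\mathcal A$ continuous. If $a^\varepsilon-H(n)_\varepsilon\to0$ in measure and $a^\varepsilon w^\varepsilon$ is equi-integrable, then $a^\varepsilon w^\varepsilon$ converges two-scale to $H(n)w$.

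Indeed, equi-integrability lets us restrict to $\{|n|\le K\}$ and replace $a^\varepsilon$ by $H(n)_\varepsilon$ there. On that set $n$ is a uniform limit of simple functions, for which the claim is the definition.

The next lemma carries the monotonicity argument of [12] over to the double layer potential. It needs no compactness in time.

**Lemma 5.1.** We have $\|\tau^\varepsilon-\Phi((m^\varepsilon)^2)_\varepsilon\|_{L^2(Q^\varepsilon)}\to0$.

*Proof.* Fix $a\in\mathcal K$, a small $\delta>0$, and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. Let $\chi_a$ be a smooth cutoff on $\mathbb R^N$ that equals $1$ within distance $\delta$ of $a$ and $0$ beyond distance $2\delta$. Put

$$\eta=\zeta\,\chi_a(m^2),\qquad w=\tau-\Phi(a)_\varepsilon .$$

Where $\eta\ne0$ we have $|m|\ge\kappa$. By Lemmas 4.2 and 4.3, $\nabla\eta$ and $\eta\nabla\Psi$ are therefore bounded in $L^2(Q^\varepsilon)$, uniformly in $\varepsilon$.

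Subtract the scaled equation (3.2) from the Poisson equation and test with $\eta^2w$. The surface charges cancel, and (3.1) gives

$$
\varepsilon^2\int_{Q^\varepsilon}\nabla(w+\Psi)\cdot\nabla(\eta^2w)=\int_{Q^\varepsilon}\big(R(m^2,\tau)-R(a,\Phi(a)_\varepsilon)\big)\eta^2w\le\int_{Q^\varepsilon}\eta^2(-\kappa w^2+C\delta|w|).
$$

Here $C$ and $\kappa$ do not depend on $a$ or $\delta$. Since $|w|\le C$, Young's inequality bounds the left side from below by $-C\varepsilon^2\int(|\nabla\eta|^2+\eta^2|\nabla\Psi|^2)$. Using also the Lipschitz continuity of $\Phi$, we obtain

$$
\int_{Q^\varepsilon}\eta^2|\tau-\Phi(m^2)_\varepsilon|^2\le C\delta^2\int_{Q^\varepsilon}\eta^2+C_{a,\delta,\zeta}\,\varepsilon^2 .
$$

Sum this over a maximal $\delta/2$-separated set of points $a$ in $\mathcal K\cap\{|a|\le2K\}$. The overlap of the supports of the $\chi_a$ is bounded in terms of $N$ only. If $|m^2|\le K$ and $|h|\le\delta/(4K)$, then $m^2/(1+h)$ lies in $\mathcal K\cap\{|a|\le 2K\}$, within distance $\delta/2$ of $m^2$. So some $\chi_a(m^2)$ equals $1$. The remaining points have measure at most $C/K+o(1)$. Hence

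$$\limsup_{\varepsilon\to0}\int_{Q^\varepsilon}\zeta^2|\tau-\Phi(m^2)_\varepsilon|^2\le C\delta^2+C/K .$$

Let $\delta\to0$, $K\to\infty$ and $\zeta\uparrow1$. ∎

**Lemma 5.2.** There is $n:Q\to\mathcal K$ such that, along a subsequence, $m_i^\varepsilon\to\sqrt{n_i}$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;H^1(\Omega))$. Moreover,

$$\|\tau^\varepsilon-\Phi(n)_\varepsilon\|_{L^2(Q^\varepsilon)}+\|c^\varepsilon-B(n)_\varepsilon\|_{L^1(Q)}\to0 .$$

*Proof.* We argue at fixed times, in the spirit of [19]. For $\zeta\in C^1(\overline\Omega)$, the functions $t\mapsto\int c_i^\varepsilon\zeta$ are bounded in $W^{1,1}(0,T)$, by (2.3) and Lemma 4.4. So along a subsequence, $c^\varepsilon(t)$ converges weakly-$*$ to a measure $u(t)$ for a.e. $t$. By Lemmas 4.3, 4.4 and 5.1 we may also assume that, for a.e. $t$,

$$\|c^\varepsilon(t)-B(m^\varepsilon(t)^2)_\varepsilon\|_{L^1(\Omega)}+\|h^\varepsilon(t)\|_{L^1(\Omega^\varepsilon)}\to0 .$$

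By Fatou's lemma, for a.e. $t$ the sequence $m^\varepsilon(t)$ has a subsequence bounded in $H^1(\Omega)$. Let $m_*$ be an $L^2$ limit point of any such subsequence. Since $1_{\Omega^\varepsilon}\rightharpoonup\mathbb P(F)>0$, we have $m_*^2\in\mathcal K$ a.e. The ergodic theorem gives $u(t)=U(m_*^2)$. By Lemma 3.1, $m_*^2=U^{-1}(u(t))=:n(t)$ does not depend on the subsequence.

Consequently, for every $K$ and a.e. $t$,

$$1_{\{\|m^\varepsilon(t)\|_{H^1}\le K\}}\ \|m^\varepsilon(t)-\sqrt{n(t)}\|_{L^2(\Omega)}\to0 .$$

The excluded times have measure at most $C/K^2$, and $m^\varepsilon$ is bounded in $L^\infty(0,T;L^2)$. This proves the strong convergence in $L^2(Q)$. The other statements follow from Lemmas 4.4 and 5.1. ∎

## 6 Passing to the limit in the microscopic equations

Lemma 4.3 does not control $\nabla\Psi^\varepsilon$ where the ions are depleted. We first show that this set does not affect the limit. Choose $r_0>0$ such that $|m|\le2r_0$ implies $h\le-1/2$. Let $\chi^\varepsilon\in[0,1]$ be a fixed smooth function of $|m^\varepsilon|$ that equals $0$ below $r_0$ and $1$ above $2r_0$. Then

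$$
\|\chi^\varepsilon\nabla\Psi^\varepsilon\|_{L^2(Q^\varepsilon)}+\|\nabla\chi^\varepsilon\|_{L^2(Q^\varepsilon)}\le C,\qquad|Q^\varepsilon\cap\{\chi^\varepsilon\neq1\}|\le C\varepsilon^2 . \tag{6.1}
$$

In particular, $\|\nabla\chi^\varepsilon\|_{L^1(Q^\varepsilon)}\le C\varepsilon$.

**Lemma 6.1.** Along a subsequence, $1_{\Omega^\varepsilon}\chi^\varepsilon\nabla\Psi^\varepsilon$ converges two-scale to $1_F\nabla\psi+\psi_1$, with $\psi\in L^2(0,T;H^1(\Omega))$ and $\psi_1\in L^2(Q;\mathcal H)$.

*Proof.* By (4.1), the fields of this form make up a closed subspace $\mathcal G$ of $L^2(Q\times\Xi)^d$. Let $G$ be the two-scale limit. We show that $G\in\mathcal G$.

Choose the additive constant in $\phi^\varepsilon(t)$ so that $\Psi^\varepsilon(t)$ has median zero on $\Omega^\varepsilon$. For $K\in\mathbb N$ put

$$w_K^\varepsilon=\chi^\varepsilon\max\{-K,\min\{\Psi^\varepsilon,K\}\}.$$

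By (6.1), $w_K^\varepsilon$ is bounded in $L^2(0,T;H^1(\Omega^\varepsilon))$ for fixed $K$, and

$$
\big\|\nabla w_K^\varepsilon-1_{\{|\Psi^\varepsilon|<K\}}\chi^\varepsilon\nabla\Psi^\varepsilon\big\|_{L^1(Q^\varepsilon)}\le CK\varepsilon .
$$

Extend $w_K^\varepsilon$ and apply fact 2, along a diagonal subsequence. It follows that the two-scale limit $G_K$ of $1_{\Omega^\varepsilon}1_{\{|\Psi^\varepsilon|<K\}}\chi^\varepsilon\nabla\Psi^\varepsilon$ lies in $\mathcal G$. By (6.1), its $L^2$ norm is bounded independently of $K$.

The function $w_K^\varepsilon(t)$ also has median zero. The $L^1$ Poincaré inequality gives $\|w_K^\varepsilon\|_{L^1(Q^\varepsilon)}\le C(1+K\varepsilon)$, and so

$$|\{|\Psi^\varepsilon|\ge K\}|\le C(K^{-1}+\varepsilon).$$

By the Cauchy–Schwarz inequality, the pairing of $G-G_K$ with any test function $\zeta H$ is $O(K^{-1/2})$. Thus $G_K\rightharpoonup G$ in $L^2$, and $G\in\mathcal G$. ∎

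By (4.7),

$$Z_i^\varepsilon=e^{-z_i\tau}\big(z_im_i^2E-2m_i\nabla m_i-z_im_i^2\nabla\Psi\big).$$

This sequence is bounded in $L^{5/4}$, so multiplying it by $\chi^\varepsilon$ does not change its two-scale limit. Let $1_F\nabla\sqrt{n_i}+\mu_i$, with $\mu_i\in L^2(Q;\mathcal H)$, be the limit of $1_{\Omega^\varepsilon}\nabla m_i^\varepsilon$. Lemmas 5.2 and 6.1 and the product rule give

$$
Z_i^\varepsilon\to B_i(n)(X_i+\Theta_i)\quad\text{two-scale},\qquad\Theta_i:=-z_i\psi_1-2\mu_i/\sqrt{n_i}. \tag{6.2}
$$

Here $X_i$ is as in (3.5), and $\Theta_i(t,x)\in\mathcal H$. Where $n_i=0$, the limit is zero.

By fact 3, $v^\varepsilon$ converges two-scale to some $V\in L^2(Q;\mathcal V)$.

**Lemma 6.2.** There is $p\in L^{6/5}(0,T;W^{1,6/5}(\Omega))$ such that the first equation in (3.3) holds a.e. in $Q$, with $X_0=f-\nabla p$.

*Proof.* We follow Tartar [15]. With $P^\varepsilon=\pi^\varepsilon-\sum_ic_i^\varepsilon$, the momentum equation becomes

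$$
-\varepsilon^2\Delta v^\varepsilon+\nabla P^\varepsilon=f+\sum_iZ_i^\varepsilon. \tag{6.3}
$$

Define $\tilde P^\varepsilon(t)$, with mean zero, by $\langle\nabla\tilde P^\varepsilon,w\rangle=\langle\nabla P^\varepsilon,\mathcal R^\varepsilon w\rangle$. On $\Omega^\varepsilon$ it differs from $P^\varepsilon(t)$ by a constant. By (4.3) and Lemmas 4.2 and 4.4,

$$
|\langle\nabla\tilde P^\varepsilon(t),w\rangle|\le k^\varepsilon(t)\big(\|w\|_{L^6}+\varepsilon\|\nabla w\|_{L^6}\big)\qquad\text{for } w\in W_0^{1,6}(\Omega)^d, \tag{6.4}
$$

with $k^\varepsilon$ bounded in $L^{6/5}(0,T)$. Hence, along a subsequence, $\tilde P^\varepsilon\rightharpoonup p$ in $L^{6/5}(Q)$, and $\nabla p\in L^{6/5}(Q)$.

Let $a^\varepsilon\rightharpoonup0$ in $L^6(\Omega)$. Up to its mean, $a^\varepsilon$ is the divergence of a sequence $w^\varepsilon\rightharpoonup0$ in $W_0^{1,6}$, and $w^\varepsilon\to0$ strongly in $L^6$. So (6.4) gives $\int_\Omega\tilde P^\varepsilon a^\varepsilon\to0$ in $L^{6/5}(0,T)$.

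Now test (6.3) with $\vartheta(t)\zeta(x)W_\varepsilon(x)$, where $W\in\mathcal V_0$ and $\vartheta,\zeta$ are smooth with compact support. For the pressure term, use the preceding observation with $a^\varepsilon=\nabla\zeta\cdot(W_\varepsilon-\mathbb EW)$. With (6.2) and fact 3 we obtain

$$
\int_Q\vartheta\zeta\,\mathbb E[\nabla V:\nabla W]-\int_Q\vartheta\,p\,\nabla\zeta\cdot\mathbb EW=\int_Q\vartheta\zeta\,\mathbb E\Big[\Big(f+\sum_iB_i(n)(X_i+\Theta_i)\Big)\cdot W\Big].
$$

The claim follows because $\mathcal V_0$ is countable and dense in $\mathcal V$. ∎

**Proof of Theorem 3.1.** The convergence of $c^\varepsilon$ is given by Lemma 5.2. By Lemma 4.4, the product rule and (6.2), $J_i^\varepsilon$ converges two-scale to

$$J_i^0=B_i(n)\big(V+D_i(X_i+\Theta_i)\big).$$

Test (2.3) with $\varepsilon\zeta\theta_\varepsilon$, where $\zeta\in C_c^\infty(Q)$ and $\theta\in\mathcal S$. In the limit, $\mathbb E[J_i^0\cdot\nabla\theta]=0$ a.e. in $Q$. For a.e. $(t,x)$, the field $J_i^0(t,x)$ lies in $L^2(\Xi)^d$ and vanishes outside $F$. By density, the second equation in (3.3) holds.

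Together with Lemma 6.2, this shows that $(V,\Theta_i)$ is the solution of (3.3) for the data $n(t,x)$ and $X(t,x)$. So the weak limits $q=\mathbb EV$ and $j_i=\mathbb EJ_i^0$ satisfy $(q,j)=\mathbb M(n)X$.

Finally, pass to the limit in (2.3) and in $\int v^\varepsilon\cdot\nabla\zeta=0$, with $\zeta\in C^1(\overline Q)$. This gives the identities of Definition 3.1. In case (S), no quantity depends on time. Without flow, Lemma 6.2 is omitted. ∎

## 7 Existence of microscopic solutions and the binary case

**Proof of Theorem 2.1.** In this proof $\varepsilon$ is fixed, and constants may depend on it. We first solve one implicit time step, replacing $\partial_tc$ by $(c-c^0)/k$ with $c^0$ admissible. The value $k=\infty$ stands for the steady problem with the masses of $c^0$.

Given $\beta=(\beta_i)\in C(\overline{\Omega^\varepsilon})^{dN}$, consider

$$(c_i-c_i^0)/k+\nabla\cdot(\beta_ic_i-D_i\nabla c_i)=0,$$

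with no-flux conditions. By [20], it has a unique solution with the mass of $c_i^0$, and this solution is nonnegative. By the De Giorgi–Moser estimates and the weak Harnack inequality, it is Hölder continuous and strictly positive. Solve the Poisson and Stokes problems for this $c$, and put

$$\mathcal T(\beta)_i=v+D_iz_i(E-\nabla\phi).$$

By elliptic regularity, $\mathcal T$ is continuous and compact.

Suppose $\beta=\theta\mathcal T(\beta)$ with $\theta\in[0,1]$, and put $g_i^\theta=2\nabla s_i+\theta z_is_i\nabla\phi$. Test the $i$-th equation with $\log c_i+\theta z_i\phi$, and the Stokes equation with $\theta^2v$. By convexity of the free energy,

$$\|g^\theta\|^2\le C\big(1+\|\rho\|_{L^{6/5}}^2\big)\le C(1+\|s\|_{H^1}).$$

The last step uses $\|s\|_{L^{12/5}}^4\le\|s\|^3\|s\|_{L^6}$. The expansion leading to (4.6) gives $\|\nabla s\|^2\le C(1+\|g^\theta\|^2)$, uniformly in $\theta$.

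So $c$ is bounded in $L^3$. Then $\beta$ is bounded in every $L^r$ with $r<\infty$, hence $c$ is bounded in $L^\infty$, and so is $\beta$. Schaefer's theorem provides a fixed point. For $\theta=1$, the same test gives

$$(\mathcal F(c)-\mathcal F(c^0))/k+\mathcal D\le\mathcal P .$$

This settles the steady case.

For the evolution we iterate the step. Lemma 4.2 and (4.6) apply to the piecewise constant interpolants. Thus $c$ is bounded in $L^{5/4}(0,T;W^{1,5/4})$, $L^\infty(0,T;L^1)$ and $L^1(0,T;L^3)$, and $J$ is bounded in $L^1$. The discrete Aubin–Lions lemma [21] and interpolation show that, along a sequence $k\to0$, $c$ converges strongly in $L^2(0,T;L^{6/5})$.

Hence $s$ and $\nabla\phi$ converge strongly in $L^2(Q^\varepsilon)$, while $\rho$, $g$ and $\nabla v$ converge weakly in $L^2(Q^\varepsilon)$. This suffices to pass to the limit in every product. Inequality (2.4) follows by lower semicontinuity. ∎

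**Proof of Theorem 3.2.** Constants are again independent of $\varepsilon$. The usual $L^2$ estimate for two species (see [8]) tests the equations with multiples of $c_i$. Here this would produce terms of order $\varepsilon^{-2}$ in the double layers. We test instead with the label of the equilibrium profile that passes through the value $c_i$.

*Step 1: equilibria with large concentration.* For $\lambda\ge1$, let $n(\lambda)=((1+\lambda)/z_1,\ \lambda/|z_2|)\in\mathcal K$. Let $\Phi_\lambda$ be the corresponding solution of (4.5), which depends smoothly on $\lambda$ by the implicit function theorem. We have

$$R(n(\lambda),r)\le1-\lambda r\ \text{ for }r\ge0,\qquad R(n(\lambda),r)\ge\lambda|r|\ \text{ for }r\le0 .$$

So $1/\lambda$ is a supersolution. For small $\gamma$ and large $K$, the function $-K\lambda^{-1/2}e^{-\gamma\sqrt\lambda\,\ell}$ is a subsolution. Therefore

$$\lambda|\Phi_\lambda|\le C\min\{\sqrt\lambda,1/\ell\}.$$

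The derivative $w=\partial_\lambda\Phi_\lambda$ satisfies homogeneous Neumann conditions and

$$-\varepsilon^2\Delta w+Iw=e^{-z_1\Phi_\lambda}-e^{-z_2\Phi_\lambda}=O(\lambda^{-1/2}),$$

where $I=-\partial_rR(n(\lambda),\Phi_\lambda)$ lies between $\kappa\lambda$ and $C\lambda$. The maximum principle gives $|w|\le C\lambda^{-3/2}$. The gradient estimate on balls of radius comparable to $\varepsilon/\sqrt\lambda$ then gives $\varepsilon|\nabla w|\le C/\lambda$.

Put $e_i(\lambda,x)=n_i(\lambda)e^{-z_i\Phi_\lambda(x)}$ and $a(\lambda,x)=\nabla\Phi_\lambda(x)$. We have shown that

$$
\big||z_i|e_i-\lambda\big|\le C\min\{\sqrt\lambda,1/\ell\},\qquad\big||z_i|\partial_\lambda e_i-1\big|\le\frac C{\sqrt\lambda},\qquad|\partial_\lambda a|\le\frac C{\varepsilon\lambda}. \tag{7.1}
$$

*Step 2: the test functions.* Take $M\ge1$ so large that $1/2\le|z_i|\partial_\lambda e_i\le2$ for $\lambda\ge M$. For a solution of one time step, define $\lambda_i(x)\ge M$ by

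$$e_i(\lambda_i,x)=\max\{c_i,\ e_i(M,x)\}.$$

Then $\lambda_i-M$ is a nondecreasing Lipschitz function of $c_i$. Its primitive $L_i(c_i,x)$, with $L_i(0,x)=0$, is convex in $c_i$ and comparable to $(\lambda_i-M)^2$. On $\{\lambda_i=M\}$ we have $\nabla\lambda_i=0$ a.e. On $\{\lambda_i>M\}$,

$$
s_ig_i=\partial_\lambda e_i\,\nabla\lambda_i+z_ic_i\big(\nabla\phi-a(\lambda_i)\big). \tag{7.2}
$$

Test the $i$-th equation with $(\lambda_i-M)/D_i$, and write $|\nabla\lambda|^2=|\nabla\lambda_1|^2+|\nabla\lambda_2|^2$. This gives

$$
\sum_i\int\frac{L_i(c_i)-L_i(c_i^0)}{D_ik}+\kappa\|\nabla\lambda\|^2+\mathcal I\le\sum_i\int c_i\Big(\frac v{D_i}+z_iE\Big)\cdot\nabla\lambda_i, \tag{7.3}
$$

where

$$\mathcal I=\sum_i\int z_ic_i\big(\nabla\phi-a(\lambda_i)\big)\cdot\nabla\lambda_i .$$

Since $\int\lambda_iv\cdot\nabla\lambda_i=0$, we may replace $c_i$ by $c_i-\lambda_i/|z_i|$ in the convective term. By (7.1) and Hardy's inequality, the right side of (7.3) is at most

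$$C\big(\varepsilon\|\nabla v\|+\|\lambda_1\|+\|\lambda_2\|\big)\|\nabla\lambda\| .$$

*Step 3: the drift term.* The constants in this step do not depend on $M$. Put $\lambda_*=\max\{\lambda_1,\lambda_2\}$ and $Y=(\lambda_1^2-\lambda_2^2)/2$. We make two replacements in $\mathcal I$.

First, replace $z_ic_i$ by $\operatorname{sign}(z_i)\lambda_i$. By (7.1) and (7.2), the pointwise error is at most $C(|g|+M^{-1/2}|\nabla\lambda|)|\nabla\lambda|$.

Second, replace $a(\lambda_i)$ by $a(\lambda_*)$. By (7.1), the pointwise error is at most $C\varepsilon^{-1}|\lambda_1-\lambda_2||\nabla\lambda|$.

The field $\nabla\phi-a(\lambda_*)$ has zero normal component on $\partial\Omega^\varepsilon$. The remaining term is therefore

$$
\int\nabla Y\cdot\big(\nabla\phi-a(\lambda_*)\big)=\frac1{\varepsilon^2}\int Y\Big(\rho-\sum_iz_ie_i(\lambda_*)\Big)+\int Y\,\partial_\lambda a(\lambda_*)\cdot\nabla\lambda_* .
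$$

Since $|Y|\le\lambda_*|\lambda_1-\lambda_2|$, the last integrand is also bounded by $C\varepsilon^{-1}|\lambda_1-\lambda_2||\nabla\lambda|$.

If $\lambda_1>\lambda_2$, then $c_1=e_1(\lambda_1)$ and $c_2\le e_2(\lambda_2)$. Hence

$$\rho-\sum_iz_ie_i(\lambda_*)=|z_2|\big(e_2(\lambda_1)-c_2\big)\ge\tfrac12(\lambda_1-\lambda_2).$$

The case $\lambda_2>\lambda_1$ is symmetric, with both signs reversed. Altogether,

$$
\mathcal I\ge\frac M{2\varepsilon^2}\|\lambda_1-\lambda_2\|^2-C\Big(\|g\|+\frac{\|\nabla\lambda\|}{\sqrt M}+\frac{\|\lambda_1-\lambda_2\|}\varepsilon\Big)\|\nabla\lambda\| .
$$

For a large fixed $M$, this is at least $-\frac\kappa2\|\nabla\lambda\|^2-C\|g\|^2$, with $\kappa$ as in (7.3).

*Step 4: conclusion.* Insert these bounds into (7.3). The discrete Gronwall lemma and Lemma 4.2 bound $\lambda_i$ in $L^\infty(0,T;L^2(\Omega^\varepsilon))\cap L^2(0,T;H^1(\Omega^\varepsilon))$, uniformly in $\varepsilon$ and in small $k$. By extension and interpolation, $\lambda_i$ is bounded in $L^{10/3}(Q^\varepsilon)$. Since $c_i\le C\lambda_i$, the same holds for $c_i$, and the bound persists as $k\to0$. ∎

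## References

[1] A. Mikelić, A. Piatnitski, Homogenization of the linearized ionic transport equations in random porous media, arXiv:2009.05556.

[2] J. R. Looker, S. L. Carnie, Homogenization of the ionic transport equations in periodic porous media, Transp. Porous Media 65 (2006).

[3] C. Moyne, M. A. Murad, A two-scale model for coupled electro-chemo-mechanical phenomena and Onsager's reciprocity relations in expansive clays I, Transp. Porous Media 62 (2006).

[4] M. Schmuck, M. Z. Bazant, Homogenization of the Poisson–Nernst–Planck equations for ion transport in charged porous media, SIAM J. Appl. Math. 75 (2015).

[5] R. W. O'Brien, L. R. White, Electrophoretic mobility of a spherical colloidal particle, J. Chem. Soc. Faraday Trans. 2, 74 (1978).

[6] G. Allaire, A. Mikelić, A. Piatnitski, Homogenization of the linearized ionic transport equations in rigid periodic porous media, J. Math. Phys. 51 (2010).

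[7] G. Allaire, R. Brizzi, J.-F. Dufrêche, A. Mikelić, A. Piatnitski, Role of non-ideality for the ion transport in porous media: derivation of the macroscopic equations using upscaling, arXiv:1309.3679.

[8] N. Ray, A. Muntean, P. Knabner, Rigorous homogenization of a Stokes–Nernst–Planck–Poisson problem for various boundary conditions, arXiv:1111.1604.

[9] A. Bhattacharya, M. Gahn, M. Neuss-Radu, Homogenization of a nonlinear drift-diffusion system for multiple charged species in a porous medium, arXiv:2110.09257.

[10] A. Bhattacharya, Homogenization of Poisson–Nernst–Planck equations for multiple species in a porous medium, arXiv:2408.08831.

[11] F. Tchinda, J. Fotso Tachago, J. Dongho, F. Tchangnwa Nya, Stochastic-periodic homogenization of Poisson–Nernst–Planck equations in porous media, arXiv:2408.12802.

[12] K. Kumar, M. Neuss-Radu, I. S. Pop, Homogenization of a pore scale model for precipitation and dissolution in porous media, arXiv:1401.7025.

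[13] U. Hornung, W. Jäger, Diffusion, convection, adsorption, and reaction of chemicals in porous media, J. Differential Equations 92 (1991).

[14] V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[15] L. Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E. Sanchez-Palencia, *Non-Homogeneous Media and Vibration Theory*, Springer, 1980.

[16] A. Yu. Beliaev, S. M. Kozlov, Darcy equation for random porous media, Comm. Pure Appl. Math. 49 (1996).

[17] I. Gasser, C. D. Levermore, P. A. Markowich, C. Schmeiser, The initial time layer problem and the quasineutral limit in the semiconductor drift-diffusion model, European J. Appl. Math. 12 (2001).

[18] V. V. Zhikov, A. L. Piatnitski, Homogenization of random singular structures and random measures, Izv. Math. 70 (2006).

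[19] R. Rossi, G. Savaré, Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003).

[20] J. Droniou, J.-L. Vázquez, Noncoercive convection–diffusion elliptic problems with Neumann boundary conditions, Calc. Var. Partial Differential Equations 34 (2009).

[21] M. Dreher, A. Jüngel, Compact families of piecewise constant functions in $L^p(0,T;B)$, Nonlinear Anal. 75 (2012).
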